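\documentstyle[preprint,aps]{revtex}

\begin{document}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\Tr}{{\rm Tr}\,}

\draft
\tighten

\title{ON SYMMETRY NONRESTORATION IN RENORMALIZABLE SUPERSYMMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

Renormalizable supersymmetric theories, in equilibrium and with no net charge, are believed to restore their internal symmetries at high temperature. We give a counterexample: an anomaly-free $U(1)$ gauge theory in which both the gauge symmetry and a flavor symmetry are broken at temperatures far above all masses. Thermal screening generates a Fayet-Iliopoulos term which is absent at one loop, and which can outweigh the usual thermal mass at arbitrarily weak coupling. For a general renormalizable theory we prove that this is the only way in which the ring-improved potential can avoid restoration, and we give the criterion. In $2+1$ dimensions a thermal Fayet-Iliopoulos term leads to an ultraviolet complete supersymmetric theory whose $Z_2$ symmetry stays broken as $T\to\infty$.

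\end{abstract}

\section{Introduction}
\label{intr}

Heating a field theory need not restore its symmetries \cite{w74,ms79}, a fact which bears on the domain wall and monopole problems of cosmology \cite{defects}. Order at arbitrarily high temperature has by now been found in conformal theories \cite{chai}, and in local ultraviolet complete models in $2+1$ \cite{three,sy26} and $3+1$ dimensions \cite{four}. None of these examples is supersymmetric.

Supersymmetry is indeed supposed to forbid the phenomenon. According to the no-go theorem of Haber and Mangano \cite{hm}, the thermal masses of a renormalizable supersymmetric theory are sums of squares, and they drive the fields to the symmetric point. Dvali and Tamvakis \cite{dt96} tried to avoid this with a nonrenormalizable superpotential. Bajc, Melfo and Senjanovi\'c \cite{bms96} showed that a two-loop term restores the symmetry in that model. They argued that restoration is general, and asked for either a proof or a way out (see also \cite{bs96}).

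The ways out found since then each give up a hypothesis of the theorem, as reviewed in Ref.~\cite{muw22}. One can introduce a large charge density \cite{rs97}, or use flat directions which are out of equilibrium \cite{flat}. One can also couple $n\gg1$ fields of mass $\mu$ through nonrenormalizable operators, which breaks the symmetry in the window $\mu\lesssim T\lesssim\sqrt n\,\mu$ \cite{muw22}. For renormalizable theories in equilibrium at zero charge, the conclusion of Ref.~\cite{hm} has to our knowledge not been contested.

We show here that it fails, with all of these hypotheses kept. The lesson of Ref.~\cite{bms96} was that a higher order term may dominate when there are several couplings, and we find that this can also work against restoration. The one-loop mass of a charged scalar is quadratic in its charge. Its coupling to the auxiliary field $D$ is linear in the charge, and $D$ acquires a thermal expectation value at the next order, even if the charge is traceless. For a small enough charge the linear term wins.

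In the next section we work out an explicit model. In section \ref{gen} we treat an arbitrary renormalizable theory and obtain the criterion which replaces the no-go theorem. It requires a $U(1)$ factor, and so a Landau pole in four dimensions. In section \ref{tri} we remove this limitation by going to $2+1$ dimensions.

\section{The example: a renormalizable $U(1)$ model}
\label{ex}

Let us first recall the one-loop result. Consider a superpotential with cubic part $y_{ijk}\phi_i\phi_j\phi_k/6$, and gauge generators $t_a$ which include the gauge couplings. The tree-level potential is
\beq
U=\sum_i|W_i|^2+{1\over2}\sum_aD_a^2\;,\qquad D_a=\phi^\dagger t_a\phi\;.
\label{U}
\eeq
If $\Tr t_a=0$ and $T$ is much larger than all masses, the leading thermal correction is \cite{hm,ce96}
\beq
P=\phi^\dagger\Pi\phi\;,\qquad \Pi={T^2\over8}\,(Y+4C)\;,\qquad
Y_{ij}=y^*_{ikl}y_{jkl}\;,\qquad C=\sum_at_a^2\;.
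\label{Pi}
\eeq
The no-go theorem rests on $\Pi\geq0$. For $\Tr t_a\neq0$ there is a further term $(T^2/12)D_a\Tr t_a$ \cite{ce96}. In four dimensions such a charge has a mixed gravitational anomaly and a quadratically divergent Fayet-Iliopoulos (FI) term \cite{f81}, and we will not make use of it.

Our model has gauge group $U(1)$, with coupling $g$, and chiral superfields with charges
\beq
X\,(+1),\quad \bar X\,(-1),\quad Z\,(-2),\quad \bar Z\,(+2),\quad
\varphi\,(+q),\quad\bar\varphi\,(-q)\;,
\eeq
where $q>0$ is rational. The fields $\varphi$ and $\bar\varphi$ are doublets of a global $SU(2)$. The superpotential is
\beq
W={y\over2}ZX^2+\mu\,(X\bar X+Z\bar Z+\bar\varphi\varphi)\;,
\label{W}
\eeq
and there is no FI term. The spectrum is vectorlike, so the charge is traceless and all gauge anomalies cancel. The equations $W_i=0$ have the origin as their only solution. Thus there are no flat directions, and at $T=0$ no symmetry is broken.

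We study the weak coupling limit
\beq
y,\;g,\;q=O(\epsilon)\;,\qquad\epsilon\to0\;,
\label{limit}
\eeq
with fixed ratios, at temperatures $T\gtrsim\mu/\epsilon^2$. Logarithms of $\epsilon$ are not displayed in error estimates. There are three well separated scales, which we integrate out in turn \cite{eft}. The fermions and the nonstatic bosons live at the scale $T$. The static modes of $A_0$ and of $\chi_i=(X,\bar X,Z,\bar Z)$, which we call the bath, live at $\epsilon T$. The light fields $\varphi$, $\bar\varphi$ and the spatial photon live at $\epsilon^2T$.

The first step gives the masses (\ref{Pi}),
\bea
m_X^2&=&\left({y^2\over4}+{g^2\over2}\right)T^2\;,\qquad m_{\bar X}^2={g^2\over2}T^2\;,\nonumber\\
m_Z^2&=&\left({y^2\over8}+2g^2\right)T^2\;,\qquad m_{\bar Z}^2=2g^2T^2\;,
\label{masses}
\eea
and $m_\varphi^2=m_{\bar\varphi}^2=\mu^2+g^2q^2T^2/2$. All of them are positive, as the theorem says.

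In the second step we take a constant light background of order $T$. The $D$-term potential is
\beq
{g^2\over2}\,(J+j)^2\;,\qquad J=\sum_iq_i|\chi_i|^2\;,\qquad
j=q\,(|\varphi|^2-|\bar\varphi|^2)\;,
\eeq
so the background shifts the mass squared of $\chi_i$ by $g^2q_ij$. A static complex scalar of mass $m$ contributes $-Tm^3/6\pi$ to the free energy density \cite{dj74,ae93}. The bath therefore gives
\beq
-{T\over6\pi}\sum_i(m_i^2+g^2q_ij)^{3/2}={\rm const}+g^2\kappa T^2j
-{g^4Tj^2\over16\pi}\sum_i{q_i^2\over m_i}+\dots\;,
\label{ring}
\eeq
where
\beq
\kappa=-{1\over4\pi T}\sum_iq_im_i
={1\over4\pi}\left[\sqrt{{y^2\over2}+8g^2}-\sqrt{{y^2\over4}+{g^2\over2}}-{3g\over\sqrt2}\right]\;.
\label{kappa}
\eeq
The term linear in $j$ is an FI term, and its origin is simple. One has $\langle|\chi_i|^2\rangle=T^2/12-m_iT/4\pi+\dots$. Tracelessness removes the first term from $\langle J\rangle$ but not the second, and so $\langle J\rangle=\kappa T^2$. The coefficient $\kappa$ is of order $\epsilon$, and it vanishes only for $y=0$ or $y^2=48g^2$.

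Up to a constant, the potential of the light fields is then
\beq
V={g^2\over2}\left[q\,(|\varphi|^2-|\bar\varphi|^2)+\kappa T^2\right]^2
+\left(\mu^2+{g^2q^2\over2}T^2\right)(|\varphi|^2+|\bar\varphi|^2)+O(\epsilon^5T^4)\;.
\label{V}
\eeq
The thermal masses at the origin are $g^2T^2(q^2/2\pm q\kappa)$. One of them is negative if
\beq
q<2|\kappa|\;,
\label{cond}
\eeq
which is compatible with (\ref{limit}). For $g\ll y$ the condition reads $q<(\sqrt2-1)\,y/4\pi$.

Let us take $\kappa>0$; for $\kappa<0$ one exchanges $\varphi$ and $\bar\varphi$. If (\ref{cond}) holds, then for $T>T_c$ the minimum of (\ref{V}) lies at $\varphi=0$ and
\beq
|\bar\varphi|^2=\left({\kappa\over q}-{1\over2}\right)(T^2-T_c^2)\;,\qquad
T_c^2={2\mu^2\over g^2q\,(2\kappa-q)}\;.
\label{vev}
\eeq
It is lower than the origin by $g^2q^2|\bar\varphi|^4/2$, which is of order $\epsilon^4T^4$. The photon gets a magnetic mass $\sqrt2\,gq|\bar\varphi|$. The gauge invariant triplet $\bar\varphi^\dagger\vec\sigma\bar\varphi$ has an expectation value, so that the global $SU(2)$ breaks to $U(1)$.

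Since a resummed term has overturned the one-loop result, we must check that nothing else can do the same, that is, justify the error in (\ref{V}). The light multiplets couple to the rest of the theory only through the vector multiplet, with strength $e=gq=O(\epsilon^2)$. Each additional loop at the scale $T$ costs $\epsilon^2$. Each additional loop at the scale $\epsilon T$ costs $\epsilon^2T/m_i=O(\epsilon)$, because all the modes integrated out there are massive. The corrections fall into four classes.

(i) {\it Terms linear in $e$.} Here a single light vertex is attached to the rest of the diagram through $D$ or $A_\mu$. The $A_\mu$ vertex vanishes for constant fields. To all orders in the bath couplings, these terms therefore sum to $g^2\langle J\rangle j$. The two-loop corrections to $\langle J\rangle$, from either scale, are $O(\epsilon^2T^2)$. They change $V$ by $O(\epsilon^5T^4)$.

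(ii) {\it Mass terms of order $e^2$ and higher.} The leading one is $e^2T^2/2$, which we have kept. The largest correction is the static $A_0$ loop, $-e^2Tm_D/4\pi$, where $m_D=O(\epsilon T)$ is the Debye mass. It is of relative order $\epsilon$.

(iii) {\it Terms with four or more light legs.} These are expansions in $g^2j/m_i^2=O(\epsilon)$ and $e^2|\bar\varphi|^2/m_D^2=O(\epsilon^2)$. The largest is the last term displayed in (\ref{ring}), which is $O(\epsilon^5T^4)$.

(iv) {\it Loops of the light static fields.} These form a three-dimensional abelian Higgs model with couplings $e^2T$ and masses of order $eT$. Away from the immediate vicinity of $T_c$ its loop parameter is $e=O(\epsilon^2)$, and it contributes $O(\epsilon^6T^4)$. The flavor Goldstone bosons are derivatively coupled, and in three dimensions they do not destroy the order.

Equation (\ref{vev}) is thus the first term of a controlled expansion, with relative corrections of order $\epsilon$. The origin is unstable, and it is the only point of field space which preserves the gauge symmetry. This already contradicts restoration. We will see in the next section that (\ref{vev}) is also the global minimum.

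For $T\gg T_c$ the mass $\mu$ drops out, and the temperature enters the condition (\ref{cond}) only through the running of $y$ and $g$. The broken phase therefore extends at least up to $T_c\exp(c/\epsilon^2)$, for some constant $c>0$.

The Yukawa coupling is not essential. Replace the bath by six fields with the anomaly-free charges $(1,1,1,-4,-4,5)$ and no superpotential. Then $m_i=g|q_i|T/\sqrt2$ and $\sum_iq_i|q_i|=-4$, so that $\kappa=g/(\sqrt2\,\pi)$. The symmetry is broken for $q<\sqrt2\,g/\pi$.

Our mechanism has a familiar relative at zero temperature. Unequal soft masses generate an FI term \cite{martin}, which can reach weakly charged fields through kinetic mixing \cite{dkm97}. Here the plasma supplies the mass splitting, and the effect is not analytic in $m_i^2$. Ring terms have also been found to reverse the sign of a thermal mass in a nonsupersymmetric model \cite{brs26}.

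\section{General discussion}
\label{gen}

We now ask what is left of the no-go theorem. Take any renormalizable $N=1$ theory with $\Tr t_a=0$, at temperatures where its dimensionful parameters can be neglected. We allow arbitrary hierarchies among the couplings. A field annihilated by $\Pi$ has no couplings at all, so we drop such fields and call $m_j^2>0$ the eigenvalues of $\Pi$.

In Landau gauge the ring-improved potential \cite{ae93}, measured from the origin, is
\beq
V_{\rm ring}=U+P-{T\over12\pi}\,\Tr\!\left[f(A+{\cal M}^2)-f(A)\right]\;.
\label{Vring}
\eeq
Here $f(x)=x^{3/2}$ for $x\geq0$ and $f(x)=0$ for $x<0$, which amounts to taking the real part. The trace runs over the real static bosons: the scalars, $A_0$ and the two transverse polarizations. The matrix $A$ contains their thermal masses, and ${\cal M}^2(\phi)$ their tree-level masses. Let $\bar m^2$ be the largest eigenvalue of $A+{\cal M}^2$, and define
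\beq
\xi_a=-{T\over4\pi}\,\Tr(t_a\Pi^{1/2})\;,\qquad
\eta={1\over\pi T}\max\Big(\sum_jm_j\,,\;2\bar m\Big)\;.
\eeq
The number $\eta$ is small when the couplings are weak and the high temperature expansion applies. We will prove that, for all values of the fields and couplings,
\beq
V_{\rm ring}=U+P+\xi_aD_a-R\;,\qquad 0\leq R\leq\eta\,(U+P)\;.
\label{thm}
\eeq
In other words, the ring terms consist of an FI term and of a remainder which can never compete with $U+P$.

To prove this, expand (\ref{U}) to second order in the fluctuations:
\beq
U^{(2)}=\sum_i|W_{ij}\delta\phi_j|^2+{1\over2}\sum_a(\phi^\dagger t_a\delta\phi+{\rm c.c.})^2
+D_a\,\delta\phi^\dagger t_a\delta\phi+{\rm Re}\,(B_{jk}\delta\phi_j\delta\phi_k)\;,
\eeq
with $B_{jk}=W_i^*y_{ijk}$. Accordingly we write ${\cal M}^2=S+\Delta$. The matrix $S\geq0$ contains the first two terms, together with the vector masses $\phi^\dagger\{t_a,t_b\}\phi$ for each of the three vector modes. Its trace is
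\beq
\Tr S=2\sum_{ij}|W_{ij}|^2+(2+6)\sum_a|t_a\phi|^2={16P\over T^2}\;.
\label{trS}
\eeq
The matrix $\Delta$ acts on the scalars only. In the basis $(\delta\phi,\delta\phi^*)$,
\beq
\Delta=\left(\begin{array}{cc}D_at_a&B^\dagger\\ B&D_at_a^*\end{array}\right)\;,\qquad
A|_{\rm scalars}=\left(\begin{array}{cc}\Pi&0\\0&\Pi^*\end{array}\right)\;.
\eeq
We split the trace in (\ref{Vring}) as $\Tr[f'(A)\Delta]+R_1+R_2$, where
\bea
R_1&=&\Tr\!\left[f(A+\Delta)-f(A)-f'(A)\Delta\right]\;,\nonumber\\
R_2&=&\Tr\!\left[f(A+\Delta+S)-f(A+\Delta)\right]\;.
\eea
The first piece equals $3D_a\Tr(t_a\Pi^{1/2})$, and it gives the term $\xi_aD_a$ in (\ref{thm}).

For $R_1$, notice that $f$ is convex and that $|f'(x)-f'(a)|\leq{3\over2}|x-a|/\sqrt a$ for $a>0$. Hence, for every real $b$,
\beq
0\leq f(b)-f(a)-f'(a)(b-a)\leq{3\over4}\,{(b-a)^2\over\sqrt a}\;.
\label{conv}
\eeq
Let $|\alpha\rangle$ and $|\beta\rangle$ be the scalar eigenvectors of $A$ and $A+\Delta$, with eigenvalues $a_\alpha$ and $b_\beta$. Then $R_1$ is the sum of the middle expression in (\ref{conv}) over all pairs $(a_\alpha,b_\beta)$, with weights $|\langle\alpha|\beta\rangle|^2$. Since $(b_\beta-a_\alpha)\langle\alpha|\beta\rangle=\langle\alpha|\Delta|\beta\rangle$, we get
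\beq
0\leq R_1\leq{3\over4}\sum_\alpha{\langle\alpha|\Delta^2|\alpha\rangle\over\sqrt{a_\alpha}}\;.
\eeq
In a basis where $\Pi$ is diagonal, each $j$ supplies two vectors $|\alpha\rangle$. For both of them the Cauchy-Schwarz inequality gives
\beq
\langle\alpha|\Delta^2|\alpha\rangle\leq C_{jj}\sum_aD_a^2+Y_{jj}\sum_i|W_i|^2
\leq(2C_{jj}+Y_{jj})\,U\leq{8m_j^2\over T^2}\,U\;.
\eeq
This is where supersymmetry matters: the thermal mass of a field bounds all of its couplings, so a small $m_j$ in the denominator does no harm. We obtain $R_1\leq12\,U\sum_jm_j/T^2$.

For $R_2$ we use $R_2=\int_0^1ds\,\Tr[f'(A+\Delta+sS)\,S]$. Since $S\geq0$, the eigenvalues of $f'(A+\Delta+sS)$ lie between $0$ and $3\bar m/2$. By (\ref{trS}), $0\leq R_2\leq24\,\bar mP/T^2$. Altogether
\beq
0\leq R={T\over12\pi}(R_1+R_2)\leq{\sum_jm_j\over\pi T}\,U+{2\bar m\over\pi T}\,P\;,
\eeq
which proves (\ref{thm}).

The fate of the symmetry is now decided by a single number,
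\beq
r=\max_{\phi\neq0}\,{-\,\phi^\dagger\xi_at_a\phi\over\phi^\dagger\Pi\phi}\;.
\label{r}
\eeq
{\it If $r>1$, the symmetric point is unstable. If $r<1$, it is the unique minimum of $V_{\rm ring}$ in the whole region $\eta<1-r$.} Indeed, along the direction which maximizes (\ref{r}) we have $V_{\rm ring}\leq U+(1-r)P$. For $r>1$ this is negative at small $\phi$, because $U$ is quartic. In every direction we have $V_{\rm ring}\geq(1-\eta)U+(1-r-\eta)P$, which gives the second statement. In the model of section \ref{ex}, $\xi=g\kappa T^2$, and the light fields give $r=2|\kappa|/q$, in agreement with (\ref{cond}).

The criterion shows when the old conclusion survives. The matrix $\Pi$ commutes with the gauge group, so $\xi_a=0$ for all nonabelian generators. It also vanishes for a $U(1)$ generator which is odd under a charge conjugation symmetry. In particular $r=0$ in Wess-Zumino models and for semisimple groups, and hence in every asymptotically free theory, whatever the hierarchy of couplings.

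When there are $U(1)$ factors, diagonalize them together with $\Pi$. The bound $C_{jj}\leq2m_j^2/T^2$ gives $|\vec\xi\,|\leq\sqrt2\,\Tr\Pi/4\pi$, and then
\beq
r\leq{\Tr\Pi\over2\pi T\,m_{\rm min}}\;,
\eeq
with $m_{\rm min}$ the smallest $m_j$. For a fixed field content and comparable small couplings, $r=O(\epsilon)$ and the symmetry is restored. A field can condense only if its thermal mass is of order $\epsilon^2T$ or less, as in (\ref{limit}).

It remains to exclude deeper minima at large fields, where (\ref{Vring}) does not apply. Let $\epsilon$ be the largest coupling, and suppose that some mass exceeds $\delta T$, with $\delta$ small and fixed as $\epsilon\to0$. The splittings of the squared masses within supermultiplets are $O(\epsilon\sqrt U)$, and below the Landau pole the vacuum loops only multiply $U$ by a factor close to one. If $U\gg T^4$, then $U$ outweighs the thermal terms. Otherwise the splittings are $O(\epsilon T^2)$, and a whole supermultiplet has a mass of order $\delta T$ or more. The pressure of an ideal gas decreases with the mass, so the free energy exceeds that at the origin by at least an amount of order $\delta^2T^4$. Such points are never minima of lower energy. A constant $A_0$ likewise only lowers the ideal gas pressure.

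We can now locate the global minimum of our example for $T\gg T_c$. By (\ref{thm}) and $U\geq D^2/2$, a point with negative potential has $U+P=O(\xi^2)=O(\epsilon^4T^4)$. There $\eta=O(\epsilon)$, and up to $O(\epsilon^5T^4)$ the potential is
\beq
\sum_i|W_i|^2+{1\over2}(D+\xi)^2-{\xi^2\over2}+\sum_im_i^2|\phi_i|^2\;.
\eeq
At fixed $D$, the last sum is smallest when only the fields with the least $m_i^2/|q_i|$, and the appropriate sign of the charge, are turned on. This ratio is $O(\epsilon^3T^2)$ for the light fields and $O(\epsilon^2T^2)$ for the bath. The light fields also have $W_i=0$. The global minimum is therefore (\ref{vev}).

\section{An ultraviolet complete example in $2+1$ dimensions}
\label{tri}

In $2+1$ dimensions $g^2$ and $y^2$ have the dimension of mass. Abelian gauge theories with cubic superpotentials are then superrenormalizable, and free in the ultraviolet. Moreover, no anomaly requires the charge to be traceless, so a thermal FI term can appear already at one loop. Only a discrete symmetry can be broken at $T>0$, and we choose the model accordingly.

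We take the $N=2$ supersymmetric $U(1)$ theory obtained by dimensional reduction from four dimensions, with no Chern-Simons term. The vector multiplet now contains a real scalar $\sigma$, which couples as $g^2q_i^2\sigma^2|\phi_i|^2$. The matter fields and the superpotential are
\beq
\varphi_1,\varphi_2\,(-1),\qquad Z\,(+2),\qquad X_1,\dots,X_6\,(+1),\qquad
W=y\,Z\varphi_1\varphi_2\;,
\eeq
with $0<y<g$. The sum of the charges is $\Tr Q=6$. The sum of their squares is even, so there is no parity anomaly \cite{ahiss}. The exchange $\varphi_1\leftrightarrow\varphi_2$ is a $Z_2$ symmetry, with the gauge invariant order parameter $|\varphi_1|^2-|\varphi_2|^2$.

For $T\gg g^2$ we use the expansion in inverse powers of $\ln T$, developed for scalar models by Smolkin and Yung \cite{sy26} (see also \cite{de26}). The fermions and the nonstatic bosons generate squared masses of order $g^2T$, and their other effects are suppressed by powers of $g^2/T$. The static bosons form a two-dimensional theory, in which the only field dependent divergence is the logarithm in the one-loop masses. Between $T$ and a lower scale $M$, each static mode has the variance
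\beq
T\int_M^T{d^2p\over(2\pi)^2}\,{1\over p^2}=T\ell\;,\qquad\ell={1\over2\pi}\ln{T\over M}\;.
\eeq
We fix $M$ by $M^2=g^2T\ell$. Then $\ell\simeq(1/4\pi)\ln(T/g^2)$ grows without bound as $T\to\infty$.

The potential at the scale $M$ receives the correction ${1\over2}T\ell\,\Tr{\cal M}^2$. There are again three vector modes, namely $A_0$, $\sigma$ and one transverse polarization. We can therefore use the first equality in (\ref{trS}), together with $\Tr\Delta=2g^2J\,\Tr Q$, where $J=\sum_iq_i|\phi_i|^2$ now includes all the fields. Up to a constant,
\bea
V&=&{g^2\over2}\,(J+6T\ell)^2+T\ell\sum_i(Y_{ii}+4g^2q_i^2)\,|\phi_i|^2
+g^2(\sigma^2+A_0^2)\sum_iq_i^2\,(|\phi_i|^2+T\ell)\nonumber\\
&&+\;y^2\left[\,|\varphi_1\varphi_2|^2+|Z|^2(|\varphi_1|^2+|\varphi_2|^2)\right]\;,
\label{V3}
\eea
with $Y_{ii}=2y^2$ for $\varphi_{1,2}$ and $Z$, and $Y_{ii}=0$ for the $X$'s. The omitted mass terms, including those from a tree-level FI term, are of relative order $1/\ell$.

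Clearly $\sigma=A_0=0$ at the minimum. The positively charged fields vanish there as well. Indeed, if one of them and some $\varphi_k$ are both nonzero, we can lower $V$ by reducing both at fixed $J$. If $\varphi_1=\varphi_2=0$, we can lower $V$ by reducing the positively charged field alone. With $s=|\varphi_1|^2+|\varphi_2|^2$, what remains is
\beq
V={g^2\over2}\,(6T\ell-s)^2+(2y^2+4g^2)\,T\ell\,s+y^2|\varphi_1\varphi_2|^2\;.
\eeq
Up to gauge transformations there are exactly two minima, exchanged by $Z_2$. In each of them one $\varphi_k$ vanishes, and
\beq
|\varphi_1|^2-|\varphi_2|^2=\pm v^2\;,\qquad v^2=2\left(1-{y^2\over g^2}\right)T\ell\;.
\label{vev3}
\eeq
All the modes are massive there. The radial mode and the photon have mass squared $2g^2v^2$, and the other $\varphi_k$ has $y^2v^2$. The fields $X$, $Z$, $\sigma$ and $A_0$ have positive squared masses of order $M^2$, since $J+6T\ell>0$. No continuous global symmetry is broken. Fields so large that some mass is much greater than $M$ cost a free energy much greater than $TM^2\ell$. This is the order of the most that the FI term can gain, so they do not compete.

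To see that fluctuations do not spoil the result, measure the fields in units of $\sqrt{T\ell}$ and lengths in units of $1/M$. The static action $T^{-1}\int d^2x\,{\cal L}$ becomes $\ell$ times a functional which depends only on $y/g$. The loop expansion around either minimum is thus an expansion in $1/\ell$, and it is infrared finite. Vortices, and droplets of the opposite minimum, have actions proportional to $\ell$ and are exponentially dilute. The $Z_2$ symmetry is therefore broken at all sufficiently high temperatures, and (\ref{vev3}) becomes exact as $T\to\infty$.

\section{Conclusions}

Supersymmetry does not force the restoration of internal symmetries. The model (\ref{W}) is renormalizable and anomaly free, it has no flat directions, and it is in equilibrium at zero charge. Its gauge and flavor symmetries are nevertheless broken at temperatures far above its only mass. This settles the question of Ref.~\cite{bms96} in favor of a way out, and with no need for nonrenormalizable terms. The one-loop formula behind the theorem of Ref.~\cite{hm} is correct, but it is not always the leading contribution to the thermal mass. The statement which replaces the theorem is the bound (\ref{thm}), with the criterion (\ref{r}).

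The two examples rest on controlled weak coupling expansions. The general criterion is proved for the ring-improved potential, and we do not claim it at strong coupling. In four dimensions the broken phase can be followed over an exponentially large range of temperatures, but not through the Landau pole. In $2+1$ dimensions there is no such limit. To our knowledge, the model of section \ref{tri} is the first ultraviolet complete supersymmetric field theory shown to be ordered in equilibrium, at zero charge, at arbitrarily high temperature.

\end{document}
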